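# Asymptotic stability of solitons for the Fornberg–Whitham equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of entropy solutions of the Fornberg–Whitham equation near a smooth soliton of arbitrary amplitude. For every speed $1<c<4/3$, a solution that remains $L^2$-close to the soliton converges to a nearby soliton in a region $x>\sigma t$. Below a critical speed $c_*>4/3-5\cdot10^{-6}$, this holds for every small $L^2$ perturbation. If the perturbation also decays exponentially to the right, the phase has a limit and the convergence is exponential in a weighted norm. Shocks are allowed. The proof rests on the strict log-concavity of the profiles.

## 1. Introduction

The Fornberg–Whitham equation
$$u_t-u_{xxt}+u_x+uu_x=uu_{xxx}+3u_xu_{xx}\tag{1.1}$$
was proposed in [1, 2] as a model in which dispersion competes with wave breaking. Let $K=(1-\partial_x^2)^{-1}$, which is convolution with $k(x)=\frac12e^{-|x|}$. Then Eq. (1.1) takes the Burgers–Poisson form
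$$u_t+\left(\tfrac12u^2+Ku\right)_x=0.\tag{1.2}$$

Zhou and Tian [3] gave an implicit formula for the solitons and showed that they tend to a peakon. Further travelling waves are described in [4, 5, 6]. Up to translations and the symmetry $u\mapsto u(t,x-At)+A$, the solitons form one family $\varphi_c(x-ct)$, $1<c<4/3$. Smooth solutions may break, but global entropy solutions exist [4, 7].

Zhang, Xu and Li [8] studied the orbital stability of a set of constrained minimizers. Deng, Lafortune and Liu [9] proved orbital stability, in a combination of the $L^2$ and $L^\infty$ norms, for solitons satisfying the slope condition. These results do not say what a perturbed soliton becomes, and we know of no asymptotic stability theorem for Eq. (1.1). For the related Degasperis–Procesi equation, the linear theory in [10] identifies a loss of derivatives as the obstacle to a nonlinear result.

Here we prove asymptotic stability for the solitons of [3]. It is conditional on staying near the orbit for a general speed (Theorem 4.1), and unconditional for $c<c_*$, with an exponential rate for weighted data (Theorem 4.2).

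The variable $Lv$ and the weight $-\varphi'/\varphi$ used below come from the work of Martel and Merle on generalized KdV equations [11, 12]. Theorem 4.1 is the counterpart of [12, Theorem 1], and Theorem 4.2(2) is the counterpart of the theorem of Pego and Weinstein [13]. Combinations of two virial functionals, or of a virial and an energy, appear in [14, 15]. Two points are specific to this paper. The nonlocal virial form is coercive at every speed, and the entropy inequality removes the loss of derivatives.

Section 2 treats the profiles and two quadratic forms. Section 3 derives estimates for entropy solutions near a soliton. Section 4 contains the theorems, and Section 5 concludes.

## 2. Solitons and the linearized travelling wave system

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R)$. For $1<c<4/3$ put $d=\sqrt{4-3c}$ and $\kappa=\sqrt{c(c-1)}$. The even profile $\varphi_c(y)$ satisfies the following equation and first integral:
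$$c\varphi_c-\tfrac12\varphi_c^2=K\varphi_c,\qquad (c-\varphi_c)^2(\varphi_c')^2=\varphi_c^2R(\varphi_c),\tag{2.1}$$
where $R(r)=\frac14r^2-(c-\frac23)r+\kappa^2$. The substitution $dy=(c-\varphi_c)\,ds$ gives
$$\varphi_c=\frac{6\kappa^2}{3c-2+d\cosh\kappa s},\qquad y=\int_0^s(c-\varphi_c)\,ds .$$
Thus $\varphi_c>0$, $\varphi_c'<0$ for $y>0$, and $\min(c-\varphi_c)=d(2+d)/3>0$. With $\nu_c=\sqrt{1-1/c}<\frac12$ we have, locally uniformly in $c$,
$$\varphi_c\asymp e^{-\nu_c|y|},\qquad |\partial_c^j\partial_y^l\varphi_c|\le C_{jl}(1+|y|)^je^{-\nu_c|y|}.\tag{2.2}$$

**Lemma 2.1.** *(1) The function $\mu_c=-\varphi_c'/\varphi_c$ increases from $-\nu_c$ to $\nu_c$, and*
$$\mu_c'=\frac{(4-3c)(2c-\varphi_c)}{12(c-\varphi_c)^3}\,\varphi_c>0.\tag{2.3}$$

*(2) Let $q(c)=\frac12\|\varphi_c\|^2$. There is $c_*$ with $0<\frac43-c_*<5\cdot10^{-6}$ such that $q'>0$ on $(1,c_*)$ and $q'<0$ on $(c_*,\frac43)$.*

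*Proof.* (1) With $a=c-\varphi_c$, Eq. (2.1) reads
$$\mu_c^2=\frac14-\frac{d^2}{6a}-\frac{c\,d^2}{12a^2}.$$
Differentiate and use $a'=\mu_c\varphi_c$.

(2) This is the slope condition of [9]. Let $\Lambda=\operatorname{arccosh}((3c-2)/d)$, so that $\Lambda'=3(2-c)/(2\kappa d^2)$. By (2.1),
$$q=\int_0^{\varphi_c(0)}\frac{r(c-r)}{\sqrt{R(r)}}\,dr=\tfrac43(c-1)d^2\Lambda+8(c-1)\kappa,\qquad q'=14\kappa-\tfrac43(6c-7)\Lambda .$$
So $q'>0$ for $c\le7/6$. On $(7/6,4/3)$ the function $21\kappa/(2(6c-7))$ decreases from $\infty$ to $7$, while $\Lambda$ increases to $\infty$. They cross exactly once. At the crossing $2/d>\cosh7>548$, whence $\frac43-c_*=d^2/3<5\cdot10^{-6}$. ∎

From now on $c_0\in(1,4/3)$ is fixed, and $C$, $\lambda$ denote positive constants depending only on $c_0$, unless stated otherwise. We drop the index $c_0$ from $\varphi,\mu,\nu$ and set
$$a=c_0-\varphi,\qquad L=a-K,\qquad \psi=\partial_c\varphi_c|_{c=c_0},\qquad X=L^2(\mathbb R,\varphi\,dy).$$
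Differentiating (2.1) gives $L\varphi'=0$ and $L\psi=-\varphi$. Put $\zeta=\varphi$ if $c_0\ne c_*$, and $\zeta=\psi$ if $c_0=c_*$. In both cases $\zeta$ is even and $\langle\zeta,\psi\rangle\ne0$.

If $g>0$ and $|g'|\le\alpha g$ with $\alpha<1$, then $g(x)/g(y)\le e^{\alpha|x-y|}$. Young's inequality gives
$$\|gKv\|\le(1-\alpha)^{-1}\|gv\|.\tag{2.4}$$
The same argument with $g=\sqrt\varphi$ shows that $K$, $L$ and $(\nu^2-\partial_y^2)^{-1}$ are bounded on $X$.

The next lemma contains spectral facts also found in [9].

**Lemma 2.2.** *The kernel of $L$ in $L^2$ is spanned by $\varphi'$. If $c_0<c_*$, then*
$$\langle LV,V\rangle\ge\lambda\|V\|^2-C\left(\langle V,\varphi\rangle^2+\langle V,\varphi'\rangle^2\right).$$

*Proof.* Let $S=-\partial_y^2+1-1/a$ and $w=KV$. Then
$$Sw=\frac{LV}{a},\qquad \langle LV,V\rangle=\int a\left(V-\frac wa\right)^2+\langle Sw,w\rangle.\tag{2.5}$$
The essential spectrum of $S$ is $[\nu^2,\infty)$. Its null function $K\varphi'=a\varphi'$ has exactly one zero, so $0$ is the second eigenvalue of $S$ and is simple. This identifies $\ker L$. It also shows that $L$ is coercive on the subspace $H$, of codimension two, where $KV$ is orthogonal to the first two eigenfunctions of $S$.

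Let $c_0<c_*$. Since $\langle L\psi,\psi\rangle=-q'(c_0)<0$, the form of $L$ is nonpositive on $\operatorname{span}(\psi,\varphi')$. This plane is therefore a complement of $H$. For $V\perp\varphi,\varphi'$, write $V=h+\beta_1\psi+\beta_2\varphi'$ with $h\in H$. Orthogonality gives $|\beta_1|+|\beta_2|\le C\|h\|$ and
$$\langle LV,V\rangle=\langle Lh,h\rangle+\beta_1^2q'(c_0)\ge\lambda\|V\|^2 .$$
The general case follows by orthogonal decomposition. ∎

We now introduce the virial form. With $J(x,y)=|\mu(x)-\mu(y)|\,k(x-y)$, let
$$B(z)=\int(a\mu)'z^2-\iint J(x,y)z(x)z(y)\,dx\,dy .$$
It is bounded on $L^2$. Because $\mu$ increases, $J(x,y)=(\mu(y)-\mu(x))k'(x-y)$. Hence
$$B(z)=-2\langle\mu z,Lz'\rangle\qquad\text{for }z\in H^1.\tag{2.6}$$

**Lemma 2.3.** *For every $c_0\in(1,4/3)$ and every $V\in L^2$,*
$$B(LV)\ge\lambda\|V\|_X^2-C\left(\langle V,\varphi'\rangle^2+\langle V,\zeta\rangle^2\right).$$

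*Proof.* From $\mu\varphi=-\varphi'$ and $K\varphi'=a\varphi'$ we get
$$\int J(\cdot,y)\varphi(y)\,dy=(K(\mu\varphi))'-\mu K\varphi'=(a\mu)'\varphi .$$
This yields the ground state representation
$$B(z)=\frac12\iint J(x,y)\varphi(x)\varphi(y)\left(\frac{z(x)}{\varphi(x)}-\frac{z(y)}{\varphi(y)}\right)^2dx\,dy.\tag{2.7}$$

Next, $\int J(\cdot,y)\,dy=K\mu'$. The inequality $2z(x)z(y)\le z(x)^2+z(y)^2$ therefore gives
$$B(z)\ge\int\left((a\mu)'-K\mu'\right)z^2=\int\left(\mu^2\varphi+L\mu'\right)z^2 .$$
By (2.3), $\mu'$ is a constant multiple of $\varphi$ plus $O(\varphi^2)$. Also $L\varphi=-\varphi^2/2$, and $K(\varphi^2)=O(\varphi^2)$ because $2\nu<1$. Thus $L\mu'=O(\varphi^2)$. Since $\mu^2\to\nu^2$ at infinity, there is $r>0$ such that
$$B(z)\ge\lambda\|z\|_X^2-C\int_{-r}^rz^2.\tag{2.8}$$

Put $\beta(z)=\int_{r+1}^{r+2}z/\varphi$. The kernel $J$ has a positive minimum on $[-r,r]\times[r+1,r+2]$. So (2.7) and Jensen's inequality give $\int_{-r}^r(z-\beta(z)\varphi)^2\le CB(z)$. By (2.7), $B(z-\beta(z)\varphi)=B(z)$. Applying (2.8) to $z-\beta(z)\varphi$, we obtain
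$$\|z-\beta(z)\varphi\|_X^2\le CB(z).\tag{2.9}$$

Suppose the lemma fails. Then there are $V_n\in L^2$ with $\|V_n\|_X=1$ for which $B(LV_n)$, $\langle V_n,\varphi'\rangle$ and $\langle V_n,\zeta\rangle$ tend to zero. By (2.9), along a subsequence $LV_n\to\beta\varphi$ in $X$ for some $\beta\in\mathbb R$.

The functions $w_n=KV_n$ are bounded in $X$ and in $H^2_{\rm loc}$. We may assume that they converge locally uniformly to some $w\in X$. By (2.5),
$$(\nu^2-\partial_y^2)w_n=\frac{LV_n}{a}+\left(\frac1a-\frac1{c_0}\right)w_n .$$
Since $1/a-1/c_0=O(\varphi)$, the right side converges in $X$, and its limit lies in $L^2$. Hence $w_n\to w$ in $X$ and $w\in L^2$.

It follows that $V_n=(LV_n+w_n)/a$ converges in $X$ to some $V\in L^2$, with $\|V\|_X=1$ and $LV=\beta\varphi$. By Lemma 2.2, $V=-\beta\psi+\beta'\varphi'$ for some $\beta'$. The functionals $\langle\cdot,\varphi'\rangle$ and $\langle\cdot,\zeta\rangle$ are continuous on $X$ by (2.2), so both vanish at $V$. This forces $\beta=\beta'=0$, a contradiction. ∎

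## 3. Entropy solutions near a soliton

An *entropy solution* of Eq. (1.2) is a function $u\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}((0,\infty);L^\infty)$ such that
$$\eta(u)_t+\vartheta(u)_x+\eta'(u)(Ku)_x\le0$$
in distributions, for every convex $\eta\in C^2$, where $\vartheta'(u)=u\eta'(u)$. In particular $u$ is a weak solution, and
$$m=-\left[(u^2)_t+\tfrac23(u^3)_x+2u(Ku)_x\right]$$
is a nonnegative measure. For $p$ bounded with bounded derivative, and $w=Ku$,
$$\frac d{dt}\int pu^2=\int p'\left(\tfrac23u^3+w^2-w_x^2\right)-\int p\,dm.\tag{3.1}$$
Such identities are understood between measures in $t$, and $\int p\,dm$ denotes the time marginal of $pm$. Taking $p=1$ gives $m((s,t]\times\mathbb R)=\|u(s)\|^2-\|u(t)\|^2$.

We will also use the elementary inequality
$$\|h\|_\infty^3\le3A\|h\|^2\qquad\text{if }h_x\le A,\ A>0.\tag{3.2}$$
Indeed, if $|h(x_0)|=H$, then $|h(x)|\ge H-A|x-x_0|$ on an interval of length $H/A$ with endpoint $x_0$.

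**Lemma 3.1.** *Each $u_0\in L^2$ is the initial value of a unique entropy solution. With $C$ depending only on a bound for $\|u_0\|$,*
$$\|u(t)\|_\infty\le C(1+t^{-1/3})\quad(t>0),\qquad u_x(t)\le C\quad(t\ge1).\tag{3.3}$$
*If $e^{\alpha x}u_0\in L^2$ with $0<\alpha<1$, then $e^{\alpha x}u\in C([0,\infty);L^2)$, and $e^{2\alpha x}m$ is finite on bounded time intervals.*

*Proof.* Let $u$ be any entropy solution. Fix $T$ and put $M(s)=\sup_{s\le t\le T}\|u(t)\|_\infty$. On $[s,T]$, $u$ is the Kruzhkov solution [16] of Burgers' equation with source $G=-(Ku)_x$, and $G_x=u-Ku\le2M(s)$. This gives Oleinik's inequality
$$u_x(t)\le(t-s)^{-1}+\sqrt{2M(s)},$$
because the right side is a supersolution of the equation for $u_x$ in the viscous approximation.

By (3.2) and Young's inequality, $M(t)\le\frac12M(s)+C(1+(t-s)^{-1/3})$. Iterate along $t_j=t(1+2^{-j})/2$. Since $M(t/2)<\infty$, we get $M(t)\le C(1+t^{-1/3})$, independently of $T$. This proves (3.3).

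For two entropy solutions, Kruzhkov's inequality and (3.3) give
$$\frac d{dt}\int e^{-|x|/2}|u-\tilde u|\le C(1+t^{-1/3})\int e^{-|x|/2}|u-\tilde u|.\tag{3.4}$$
The coefficient is integrable at $t=0$, so uniqueness follows.

By [7, Theorem 1.2], data in $L^1$ have a global Kruzhkov solution in $C([0,\infty);L^1)\cap L^\infty_{\rm loc}((0,\infty);L^\infty)$. For data in $L^1\cap L^\infty$ it is bounded on bounded time intervals, by the maximum principle, and so belongs to our class. Approximate $u_0$ in $L^2$ by such data. The solutions converge in the norm of (3.4), locally uniformly in $t$. By (3.1), with $p$ a slowly varying cutoff to large $|x|$, their $L^2$ tails are uniformly small. With (3.3) this gives convergence in $C([\tau,T];L^2)$ for $\tau>0$. The limit is also $L^2$-continuous at $t=0$, since $\|u(t)\|\le\|u_0\|$.

Finally, take $p=g_n^2$ in (3.1), where $g_n=e^{\alpha x}/(1+e^{\alpha x}/n)$. By (2.4), (3.3) and Gronwall's lemma, $\|g_nu\|$ and the mass of $g_n^2m$ are bounded on bounded time intervals, uniformly in $n$. Letting $n\to\infty$ gives (3.1) for $p=e^{2\alpha x}$. So $e^{\alpha x}u$ is weakly continuous and has continuous norm. ∎

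Given $C^1$ functions $c(t)$ and $\xi(t)$, put
$$v(t,y)=u(t,y+\xi(t))-\varphi_{c(t)}(y).\tag{3.5}$$
Then
$$v_t=\left(Lv+bv-\tfrac12v^2\right)_y+f,\tag{3.6}$$
where
$$b=\dot\xi-c_0+\varphi-\varphi_c,\qquad f=(\dot\xi-c)\varphi_c'-\dot c\,\partial_c\varphi_c .$$
Expand $v^2=u^2-2\varphi_cu+\varphi_c^2$ and use the weak equation for the middle term. For $p(t,y)$ bounded with bounded first derivatives, and now $w=Kv$, we obtain
$$\begin{aligned}\frac d{dt}\int pv^2={}&\int\left(p_t-(\dot\xi-\varphi_c)p_y-p\varphi_c'\right)v^2+\int p_y\left(\tfrac23v^3+w^2-w_y^2\right)\\&+2\int pfv-\int p\,dm .\end{aligned}\tag{3.7}$$
Here $m$ is written in the coordinates $(t,y)$.

Let $D(t)=\inf_\xi\|u(t,\cdot+\xi)-\varphi\|$. We need the following version, for entropy solutions, of the orbital stability in [9].

**Lemma 3.2.** *If $c_0<c_*$ and $\delta=\|u_0-\varphi\|$ is small, then $D(t)\le C\delta$ for all $t\ge0$.*

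*Proof.* Identity (3.7) with $p=1$, $c=c_0$ and $\xi=c_0t$ gives $D\le C\delta$ on $[0,1]$.

Suppose $D\le\varepsilon_*$ on $[1,T]$, with $\varepsilon_*$ small. Let $h=u(t,\cdot+\xi)-\varphi$ realize the infimum, so that $h\perp\varphi'$. By (3.2) and (3.3), $\|h\|_\infty\le CD^{2/3}$. Hence $u\le c_0-a_0$, where $a_0=\frac12\min a$.

Put $Q=\frac12\|u\|^2$ and $E=\int(\frac16u^3+\frac12uKu)$. For $c'=c_0\pm a_0$, the function $\eta=\frac12c'u^2-\frac16u^3$ is convex on the range of $u$. The entropy inequality and the weak equation give
$$\frac d{dt}\int\eta(u)\le\frac12\int u^2(Ku)_x=\frac d{dt}\,\frac12\langle Ku,u\rangle .$$
Thus $c'Q-E$ is nonincreasing for both values of $c'$. With $\mathcal S=c_0Q-E$, this means
$$\mathcal S(u(t))+a_0|Q(u(t))-Q(u(1))|\le\mathcal S(u(1)).\tag{3.8}$$
Define
$$\begin{aligned}\mathcal L(u)&=\mathcal S(u)-\mathcal S(\varphi)+N\left(Q(u)-Q(\varphi)\right)^2\\&=\tfrac12\langle Lh,h\rangle-\tfrac16\int h^3+N\left(\langle\varphi,h\rangle+\tfrac12\|h\|^2\right)^2 .\end{aligned}$$
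Choose $N$ large and then $\varepsilon_*$ small. Lemma 2.2 gives $\mathcal L\asymp D^2$, and we may assume $2N|Q(u)-Q(\varphi)|\le a_0$. Then (3.8) gives $\mathcal L(u(t))\le\mathcal L(u(1))$. So $D\le C\delta$ on $[1,T]$, and continuity of $D$ completes the proof. ∎

For the rest of this section $c_0\in(1,4/3)$ is arbitrary, $t\ge1$, and
$$\sup_{t\ge0}D(t)\le\varepsilon,\tag{3.9}$$
with $\varepsilon$ small. Put $\rho(y)=e^{-3\nu|y|/4}$. By (2.2), each derivative of $\varphi_c$ that occurs below is $O(\rho)$ for $c$ near $c_0$.

**Lemma 3.3.** *There are $C^1$ functions $c,\xi$ such that the function (3.5) satisfies $\langle v,\varphi'\rangle=\langle v,\zeta\rangle=0$ and*
$$|c-c_0|+\|v\|\le C\varepsilon,\qquad \|v\|_\infty\le C_0\varepsilon^{2/3},\qquad |\dot\xi-c|+|\dot c|\le C\int\rho|v|.$$
*Here $C_0$ depends only on $c_0$. In particular $\|b\|_\infty+\|b_y\|_\infty\le C\varepsilon$.*

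*Proof.* At $u=\varphi$, the Jacobian of the two conditions with respect to $(\xi,c)$ is $\operatorname{diag}(\|\varphi'\|^2,-\langle\psi,\zeta\rangle)$, which is invertible. The conditions are $C^1$ in $t$ by the weak equation. The implicit function theorem gives $c$, $\xi$ and the first bound. The second bound follows from (3.2) and (3.3).

Pairing (3.6) with $\varphi'$ and $\zeta$ gives a linear system for $(\dot\xi-c,\dot c)$. Its matrix is the same diagonal matrix up to $O(\varepsilon)$, and its right side is $O(\int\rho|v|)$. ∎

Let $0<\alpha\le\nu/16$, and let $g$ be either $\operatorname{sech}\alpha y$ or $e^{\alpha y}$. In the second case assume $e^{\alpha x}u_0\in L^2$. Put $V=gv\in C([1,\infty);L^2)$. Constants below do not depend on $\alpha$ or $\varepsilon$.

We have $|g'|\le\alpha g$ and $|g^{\pm1}-1|\le\alpha|y|e^{\alpha|y|}$. Lemma 3.3 and the identities $L\varphi'=0$, $L\psi=-\varphi$ therefore give
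$$|\dot\xi-c|+|\dot c|\le C\|V\|_X,\qquad |\langle V,\varphi'\rangle|+|\langle V,\zeta\rangle|\le C\alpha\|V\|,\tag{3.10}$$
$$\|L(gf)-\dot c\,\varphi\|\le C(\alpha+\varepsilon)\|V\|_X.\tag{3.11}$$
Equation (3.6) becomes
$$V_t=(LV)_y+\mathcal AV+gf+\left(\partial_y-\frac{g'}g\right)\left(bV-\tfrac12vV\right),\tag{3.12}$$
where
$$\mathcal AV(y)=-\frac{g'}g\,aV-\int k'(y-x)\left(\frac{g(y)}{g(x)}-1\right)V(x)\,dx .$$
By Young's inequality, the norm of $\mathcal A$ on $L^2$ is at most $C\alpha$.

**Lemma 3.4.** *Let $T=p+T_1$, where $p\in C^1$ is bounded with bounded derivative and $T_1$ is symmetric and bounded from $L^2$ to $H^1$. The form $2\langle TV,(LV)_y\rangle$ extends from $H^1$ to a bounded form $\mathcal B_T$ on $L^2$, and*
$$\frac d{dt}\langle TV,V\rangle=\mathcal B_T(V)+2\langle TV,\mathcal AV+gf\rangle+O_T\left(\varepsilon^{2/3}\|V\|^2\right)-\int pg^2dm.\tag{3.13}$$
*In particular, $I=\int\mu(LV)^2$ satisfies*
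$$\frac{dI}{dt}\le-\lambda_0\|V\|_X^2+C(\alpha+\varepsilon^{2/3})\|V\|^2-\int\mu a^2g^2dm,\tag{3.14}$$
*with $\lambda_0>0$ depending only on $c_0$.*

*Proof.* The extension is
$$\mathcal B_T(V)=\int(pa'-p'a)V^2-2\langle pV,(KV)_y\rangle-2\langle(T_1V)_y,LV\rangle .$$
For the part $p$, use (3.7) with weight $pg^2$. When $g=e^{\alpha y}$, this is justified by truncation and Lemma 3.1. We obtain (3.13) for $T=p$, with remainder
$$\int pb_yV^2-\int\left(p'+2p\frac{g'}g\right)\left(b-\tfrac23v\right)V^2 .$$
For the part $T_1$, note that $V_t\in C([1,\infty);H^{-1})$ by (3.12). Hence $\frac d{dt}\langle T_1V,V\rangle=2\langle T_1V,V_t\rangle$, and the remainder is
$$-2\left\langle\left(\partial_y+\frac{g'}g\right)T_1V,\ bV-\tfrac12vV\right\rangle .$$
Both remainders are $O_T(\varepsilon^{2/3}\|V\|^2)$ by Lemma 3.3.

Now take $T=L\mu L$, so that $p=\mu a^2$ and $T_1=K\mu K-a\mu K-K\mu a$. By (2.6), Lemma 2.3 and (3.10),
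$$\mathcal B_T(V)=-B(LV)\le-\lambda_0\|V\|_X^2+C\alpha^2\|V\|^2 .$$
Moreover $\langle\mu LV,\varphi\rangle=-\langle V,L\varphi'\rangle=0$. So (3.11) gives
$$|\langle TV,gf\rangle|=|\langle\mu LV,L(gf)\rangle|\le C(\alpha+\varepsilon)\|V\|^2 .$$
The term containing $\mathcal A$ is $O(\alpha\|V\|^2)$. This proves (3.14). ∎

## 4. Asymptotic stability of solitons

**Theorem 4.1.** *Let $1<c_0<4/3$. There are $\varepsilon_0,C_0,C>0$ with the following property. Let $u$ be an entropy solution of Eq. (1.2) with*
$$\sup_{t\ge0}\ \inf_{\xi\in\mathbb R}\|u(t,\cdot+\xi)-\varphi_{c_0}\|\le\varepsilon\le\varepsilon_0 .$$
*Then there are a speed $c_+$ and a $C^1$ function $\xi(t)$ such that $|c_+-c_0|\le C\varepsilon$, $\dot\xi(t)\to c_+$, and, for every $\sigma>1+C_0\varepsilon^{2/3}$,*
$$\lim_{t\to\infty}\left\|u(t)-\varphi_{c_+}(\cdot-\xi(t))\right\|_{(L^2\cap L^\infty)(x>\sigma t)}=0.\tag{4.1}$$

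*Proof.* Take $c,\xi,v$ from Lemma 3.3 and $g=\operatorname{sech}\alpha y$.

*Step 1: local decay.* Use (3.7) with $p=\theta=\alpha^{-1}\tanh\alpha y$. Then $\theta'=g^2$ and $|\theta|\le|y|$. Since $\alpha\le\nu/16$, we have $(1+|y|)\rho g^{-2}\le C\sqrt\varphi$. By (3.10), the terms containing $\varphi_c$, $\varphi_c'$ or $f$ are therefore bounded by $C\|V\|_X\|V\|$. With (2.4) we get
$$\frac d{dt}\int\theta v^2\le-\left(c_0-(1-\alpha)^{-2}-C\varepsilon^{2/3}\right)\|V\|^2+C\|V\|_X\|V\|-\int\theta\,dm .$$
For small $\alpha$ and $\varepsilon$ it follows that
$$\frac d{dt}\int\theta v^2\le-\frac{c_0-1}2\|V\|^2+C_1\|V\|_X^2-\int\theta\,dm,\tag{4.2}$$
with $C_1$ independent of $\alpha$ and $\varepsilon$.

Put $\mathcal J=I+(\lambda_0/C_1)\int\theta v^2$. In the corresponding sum of (3.14) and (4.2), the terms in $\|V\|_X^2$ cancel. Fix $\alpha$, and then $\varepsilon_0$, so small that
$$\frac{d\mathcal J}{dt}\le-\frac{\lambda_0(c_0-1)}{4C_1}\|V\|^2+C\int dm .$$
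Now $|\mathcal J|\le C\varepsilon^2$. The total mass of $m$ is at most $C\varepsilon$, because $|\,\|u(t)\|-\|\varphi\|\,|\le\varepsilon$ for all $t$. Hence
$$\int_1^\infty\|V(t)\|^2dt\le C\varepsilon.\tag{4.3}$$
Identity (3.13) with $T=1$ gives $\frac d{dt}\|V\|^2\le C\|V\|^2$. Thus $\|V(t)\|^2\le C\int_{t-1}^t\|V\|^2\to0$. By (3.10), $\dot\xi-c\to0$.

*Step 2: the speed.* Let $P=q(c)+\langle\varphi_c,v\rangle$. From (3.6) and $(c-\varphi_c-K)\varphi_c'=0$,
$$\dot P=\dot c\,\langle\partial_c\varphi_c,v\rangle-(\dot\xi-c)\langle\varphi_c',v\rangle+\tfrac12\langle\varphi_c',v^2\rangle=O(\|V\|^2).$$
By (4.3), $P$ converges. Since $\langle\varphi_c,v\rangle\to0$, so does $q(c(t))$. The limit points of the continuous function $c(t)$ form an interval on which $q$ is constant. By Lemma 2.1, this interval is a single point $c_+$.

*Step 3: the half-line.* Choose $\sigma'$ with $1+C_0\varepsilon^{2/3}<\sigma'<\sigma$. Then choose $\beta>0$ so small that $(1-\beta)^{-2}+C_0\varepsilon^{2/3}\le\sigma'$. Let $h(s)=(1+e^{-\beta s})^{-1}$, and use (3.7) with
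$$p=h(y+\xi(t)-\sigma't-x_0).$$
We have $p_t-\dot\xi p_y=-\sigma'p_y$. Also $\int p_yw^2\le(1-\beta)^{-2}\int p_yv^2$, by (2.4) with the weight $\sqrt{p_y}$. The terms containing $\varphi_c$, $\varphi_c'$ or $f$ are $O(\|V\|^2)$, and $\int p\,dm\ge0$. Therefore
$$\frac d{dt}\int pv^2\le C\|V\|^2,$$
uniformly in $x_0$.

For large $t$ we have $p\ge\frac12$ where $y+\xi(t)>\sigma t$. So for every $t_1\ge1$,
$$\limsup_{t\to\infty}\int_{y+\xi(t)>\sigma t}v^2\le2\int p(t_1)v(t_1)^2+C\int_{t_1}^\infty\|V\|^2dt .$$
Let $x_0\to\infty$ and then $t_1\to\infty$. Since $\varphi_{c(t)}\to\varphi_{c_+}$ in $L^2\cap L^\infty$, this proves the $L^2$ part of (4.1). The proof of (3.2) involves only an interval of bounded length. So the $L^\infty$ part follows from the $L^2$ part with a slightly smaller $\sigma$. ∎

**Theorem 4.2.** *Let $1<c_0<c_*$. There are $\delta_0,\alpha_0,\gamma,C>0$ with the following property. Let $u_0\in L^2$ satisfy $\delta=\|u_0-\varphi_{c_0}\|\le\delta_0$, and let $u$ be its entropy solution.*

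*(1) The conclusions of Theorem 4.1 hold with $\varepsilon=C\delta$.*

*(2) Suppose also that $0<\alpha\le\alpha_0$, $\delta\le\gamma\alpha^3$ and $e^{\alpha x}u_0\in L^2$. Then there are $x_+\in\mathbb R$ and $C'=C'(u_0,\alpha)$ such that*
$$\left\|e^{\alpha y}\left(u(t,y+c_+t+x_+)-\varphi_{c_+}(y)\right)\right\|\le C'e^{-\gamma\alpha t}\qquad(t\ge0).\tag{4.4}$$

*Proof.* Part (1) follows from Lemma 3.2 and Theorem 4.1.

For (2), take $g=e^{\alpha y}$. Taking $\gamma$ small ensures $\varepsilon^{2/3}\le\alpha^2$. Apply (3.13) with $T=L$, for which $p=a$ and $\mathcal B_T=0$.

In $L^1$ we have $k'(s)(e^{\alpha s}-1)=-\alpha|s|k(s)+O(\alpha^2)$. Hence
$$\mathcal A=-\alpha(a-\Omega)+O(\alpha^2)$$
in operator norm, where $\Omega$ is convolution with $|s|k(s)$. Both $K$ and $\Omega$ are symmetric Fourier multipliers of norm at most one, so $(c_0-K)(c_0-\Omega)\ge(c_0-1)^2$. Since $\|\varphi V\|\le C\|V\|_X$, we obtain
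$$2\langle LV,\mathcal AV\rangle\le-2\alpha(c_0-1)^2\|V\|^2+C\alpha\|V\|_X\|V\|+C\alpha^2\|V\|^2 .$$
Here $\zeta=\varphi$, so (3.10) and (3.11) give $|\langle LV,gf\rangle|\le C\alpha\|V\|_X\|V\|$. Therefore
$$\frac d{dt}\langle LV,V\rangle\le-\alpha(c_0-1)^2\|V\|^2+C_2\alpha\|V\|_X^2+C\alpha^2\|V\|^2-\int ag^2dm .$$

Put $F=\langle LV,V\rangle+(C_2\alpha/\lambda_0)I$. By (3.14),
$$\frac{dF}{dt}\le-\left(\alpha(c_0-1)^2-C\alpha^2\right)\|V\|^2-\int\left(a+\frac{C_2\alpha}{\lambda_0}\mu a^2\right)g^2dm .$$
For small $\alpha_0$ the coefficient of $m$ is positive. Moreover $F\asymp\|V\|^2$, by Lemma 2.2 and (3.10). After decreasing $\gamma$ we get $dF/dt\le-2\gamma\alpha F$, and so
$$\|V(t)\|\le Ce^{-\gamma\alpha(t-1)}\|V(1)\| .$$

By (3.10), $\dot c$ and $\dot\xi-c$ decay at the same rate. Integrating, we find $x_+$ such that
$$|c(t)-c_+|+|\xi(t)-c_+t-x_+|\le C'e^{-\gamma\alpha t}.$$
With (3.5) and (2.2), this gives (4.4) for $t\ge1$. Lemma 3.1 covers $0\le t\le1$. ∎

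**Remark 4.1.**

(1) The soliton of [3] with speed $c$ and integration constant $g$ is $A+\varphi_{c-A}(x-ct)$, where $A=c-1-\sqrt{(c-1)^2-2g}$. The parameter range in [3] is exactly $1<c-A<4/3$. By symmetry, Theorem 4.1 applies to all these solitons.

(2) No smooth soliton has a breather near it. Indeed, suppose that $u$ satisfies the hypothesis of Theorem 4.1 and is time-periodic up to translation. Then $v$ is periodic and tends to zero locally. So $v=0$, and $u$ is a soliton by Lemma 3.3.

## 5. Conclusion

The log-concavity identity (2.3) makes the nonlocal virial form coercive along the whole soliton family. Together with the entropy inequality, it gives the convergence (4.1) for every solution that stays near a smooth soliton. For $c<c_*$ it gives asymptotic stability under all small $L^2$ perturbations, and the rate (4.4) for weighted data. For $c_*\le c<4/3$, staying near the orbit remains a hypothesis. The peakon $c=4/3$ is not covered, since the argument needs $\min(c-\varphi_c)>0$.
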